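\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PN}{\mathbb P_{\mathrm{Plan},N}}
\newcommand{\Pa}{\mathbb P_{\mathrm{Plan}}^{\alpha}}
\DeclareMathOperator{\Ai}{Ai}

\title{Increasing projections and the Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the first $k$ rows of a Plancherel
random partition and the $k$ largest eigenvalues of a matrix from the Gaussian
Unitary Ensemble have the same joint scaling limit. The main simplification is
in the derivation of the discrete Bessel kernel. Conditioned on having at most
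$M$ rows, the Poissonized Plancherel measure is the determinantal process of the
orthogonal projection onto the span of $z^{-j}e^{\theta z}$, $1\le j\le M$, in
$L^2$ of the circle. These spaces increase with $M$, and the closure of their
union has an evident orthonormal basis whose Fourier coefficients are Bessel
functions. The asymptotic analysis, for partitions and for matrices, is done by
dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and results}

The length of a longest increasing subsequence in a uniform random permutation
of $N$ letters fluctuates, for large $N$, like the largest eigenvalue of a
random Hermitian matrix. This was discovered by Baik, Deift and Johansson
[BDJ1]; the book [Ro] tells the story. The Robinson--Schensted correspondence
turns this length into the first row of a partition
$\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ of $N$ chosen from the
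\emph{Plancherel measure}
\[
\PN[\{\lambda\}]=(f^\lambda)^2/N!,
\]
where $f^\lambda$ counts the standard Young tableaux of shape $\lambda$. The
matrix model is the \emph{Gaussian Unitary Ensemble} (GUE), whose eigenvalues
have a density on $\R^M$ proportional to
\[
\prod_{1\le i<j\le M}(x_i-x_j)^2\prod_{j=1}^M e^{-x_j^2}. \tag{1.1}
\]
Its largest eigenvalues are governed by the \emph{Airy kernel}, [Fo], [TW1],
which we take in the form
\[
A(\xi,\eta)=\int_0^\infty\Ai(\xi+u)\Ai(\eta+u)\,du,\qquad
\Ai(\xi)=\frac1{2\pi}\int_{\R}e^{w^3/3-\xi w}\,ds. \tag{1.2}
\]
Here and throughout the paper $w=1+is$.

The second row was treated in [BDJ2]. The conjecture that the analogy extends
to any fixed number of rows was settled by Okounkov [Ok1], using maps on
surfaces, and by Borodin, Okounkov and Olshanski [BOO] and Johansson [Jo2],
using a determinantal formula. Our purpose is to give a simpler proof.

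We first fix some notation. Write $|\lambda|=\sum_i\lambda_i$, let
$\ell(\lambda)$ be the number of nonzero rows, and put
$X(\lambda)=\{\lambda_i-i\,;\,i\ge1\}$. Taking $N$ to be a Poisson variable with
mean $\alpha>0$ gives the \emph{Poissonized Plancherel measure}
\[
\Pa[\{\lambda\}]=e^{-\alpha}\biggl(\frac{\theta^{|\lambda|}f^\lambda}{|\lambda|!}\biggr)^2,
\qquad\theta=\sqrt\alpha. \tag{1.3}
\]
The Bessel functions $J_n=J_n(2\theta)$ are defined by
$e^{\theta(z-1/z)}=\sum_{n\in\Z}J_nz^n$, and the \emph{discrete Bessel kernel} is
\[
B^\alpha(x,y)=\sum_{j=1}^\infty J_{x+j}J_{y+j},\qquad x,y\in\Z. \tag{1.4}
\]
The determinantal formula of [BOO] and [Jo2] reads as follows.

\begin{theorem}
For distinct integers $x_1,\dots,x_n$,
\[
\Pa[x_1,\dots,x_n\in X(\lambda)]=\det[B^\alpha(x_i,x_j)]_{i,j=1}^n.
\]
\end{theorem}

The proof is given in Section 2.

To describe the limit law, fix $k\ge1$. For $t\in\R^k$ and $Y\subset\R$, let
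$\chi_t(Y)=1$ if for every $j\le k$ fewer than $j$ points of $Y$ exceed $t_j$,
and let $\chi_t(Y)=0$ otherwise. Thus $\chi_t(Y)=1$ says that the $j$th largest
point is at most $t_j$ for every $j\le k$. Set
\[
c_t(\xi_1,\dots,\xi_n)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}
\chi_t(\{\xi_i\,;\,i\in I\})
\]
and
\[
F(t)=1+\sum_{n=1}^\infty\frac1{n!}\int_{\R^n}c_t(\xi)
\det[A(\xi_i,\xi_j)]_{i,j=1}^n\,d^n\xi. \tag{1.5}
\]
For $k=1$, $c_t$ is $(-1)^n$ times the indicator of $(t,\infty)^n$, so $F$ is
the Tracy--Widom distribution. The main theorem is Theorem 1.4 of [Jo2].

\begin{theorem}
The series \textup{(1.5)} converges absolutely, and $F$ is a continuous
probability distribution function on $\R^k$. Let $x^{(j)}$ be the $j$th largest
eigenvalue of an $M\times M$ \textup{GUE} matrix. For every $t\in\R^k$,
\[
\lim_{M\to\infty}\PP_{\mathrm{GUE},M}\Bigl[x^{(j)}\le\sqrt{2M}
+\frac{t_j}{\sqrt2M^{1/6}},\ j=1,\dots,k\Bigr]=F(t) \tag{1.6}
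\]
and
\[
\lim_{N\to\infty}\PN\bigl[\lambda_j\le2\sqrt N+t_jN^{1/6},\ j=1,\dots,k\bigr]=F(t).
\tag{1.7}
\]
\end{theorem}

This is proved in Section 4, after the kernel limits of Section 3.

The plan of the proof (Poissonize, find the kernel, pass to the edge,
de-Poissonize) is that of [BOO] and [Jo2]. The step that has required machinery
is Theorem 1.1. In [Jo2] it comes from a limit of Charlier ensembles, with
uniform estimates of the Charlier kernel. In [BOO] it comes from Frobenius
coordinates, an operator identity checked by Lommel's formulas, and a
particle--hole exchange. Later proofs, which cover all Schur measures, use
vertex operators on the infinite wedge [Ok2], Schur polynomials and the inverse
of a Cauchy matrix followed by a change of specialization [BR], [BG], or the
asymptotic inversion of a Toeplitz matrix [Jo3], [Jo4]. In the proof below no
matrix is inverted, no normalizing constant is computed and no estimate is made.
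We use only that a projection does not depend on the basis chosen for its range.

The closest earlier argument is the Toeplitz one. Our vectors $v_j$ have
Gessel's Toeplitz matrix [Ge] as their Gram matrix, and the identity (2.5)
below is a geometric form of its Wiener--Hopf factorization. The restriction to
at most $M$ rows already appears in [Jo2, \S3.2]. Bufetov and Olshanski [BuO] and
Lazag [La] observed, as an interpretation of Okounkov's formula, that the kernel
of a symmetric Schur measure projects onto a shift invariant subspace. Here the
subspace comes first and the formula is read off from it. Approximating a
determinantal measure along increasing subspaces is familiar from the work of
Lyons [Ly]. We have not seen these ideas combined to prove Theorem 1.1.

The other ingredients are known in substance, and are arranged here so that
little is left to check. Contour integrals are the usual way to the Airy limit,
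see [Ok3]. On the circles that we use, one Gaussian bound holds along the whole
contour and gives both the limit and the tail estimate, so no contour is split
and no asymptotic formula for Bessel or Hermite functions is quoted. The
inclusion--exclusion transform $c_t$, which goes back to Lenard [Le], replaces
the differentiated Fredholm determinants and the normal family argument of
[Jo2]. De-Poissonization by monotonicity is due to Johansson [Jo1], and we need
only a crude form of it. Beyond textbook analysis and linear algebra, we assume
only the defining formulas for the Hermite functions listed in Section 3.2.

\section{The Plancherel measure as a limit of finite rank projections}

\subsection*{2.1. \it Two classical lemmas}
Let $(S,\mu)$ be $\Z$ with counting measure or $\R$ with Lebesgue measure. A
random set $Y\subset S$ is \emph{determinantal with kernel $K$} if, for all $n$
and all measurable $g\ge0$,
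\[
\E\sum_{\substack{y_1,\dots,y_n\in Y\\ \text{distinct}}}g(y_1,\dots,y_n)
=\int_{S^n}g(x)\det[K(x_i,x_j)]_{i,j=1}^n\,d\mu^n(x). \tag{2.1}
\]
On $\Z$ this means that the determinant is the probability that $Y$ contains the
distinct points $x_1,\dots,x_n$. The first lemma is the basic computation of
random matrix theory, [Me].

\begin{lemma}
Let $v_1,\dots,v_M\in L^2(\mu)$ be real and linearly independent, and let
$(x_1,\dots,x_M)$ have a density proportional to $\det[v_j(x_i)]^2$. Then
$\{x_1,\dots,x_M\}$ is determinantal with kernel $\sum_{j=1}^Me_j(x)e_j(y)$,
where $e_1,\dots,e_M$ is any real orthonormal basis of the span of the $v_j$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,M\}$ with $|I|=n$ put
$e_I(x_1,\dots,x_n)=\det[e_j(x_i)]_{i\le n,\,j\in I}$. Expanding the
determinants gives $\int e_Ie_{I'}\,d\mu^n=n!\,\delta_{II'}$ when $|I'|=n$. A
change of basis multiplies $\det[v_j(x_i)]$ by a constant, so the density is
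$\det[e_j(x_i)]^2/M!$. By Laplace's expansion,
\[
\det[e_j(x_i)]_{i,j=1}^M=\sum_{|I|=n}\pm\,e_I(x_1,\dots,x_n)\,
e_{I^c}(x_{n+1},\dots,x_M).
\]
Square and integrate out $x_{n+1},\dots,x_M$. We find that $M!/(M-n)!$ times the
density of $(x_1,\dots,x_n)$ is $\sum_{|I|=n}e_I(x_1,\dots,x_n)^2$, which is the
required determinant by the Cauchy--Binet formula. For $n>M$ both sides of (2.1)
vanish.
\end{proof}

The second lemma contains Aitken's form of the Frobenius formula and Young's
branching rule, see [St, Chapter 7]. We set $1/m!=0$ for $m<0$, and write
$\lambda\nearrow\Lambda$ if $\Lambda$ is obtained by adding a box to $\lambda$.
Removing the largest entry of a tableau shows that
$f^\Lambda=\sum_{\lambda\nearrow\Lambda}f^\lambda$.

\begin{lemma}
If $|\lambda|=N$ and $M\ge\ell(\lambda)$, then
\[
\frac{f^\lambda}{N!}=\det\Bigl[\frac1{(\lambda_i-i+j)!}\Bigr]_{i,j=1}^M. \tag{2.2}
\]
Moreover,
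\[
\sum_{\Lambda\,;\,\lambda\nearrow\Lambda}f^\Lambda=(N+1)f^\lambda. \tag{2.3}
\]
\end{lemma}

\begin{proof}
Call the determinant $D(\lambda)$. It makes sense for any vector in $\Z^M$. Let
$\varepsilon_i$ be the $i$th unit vector. If $\lambda$ is a partition and
$\lambda\pm\varepsilon_i$ is not, then $D(\lambda\pm\varepsilon_i)=0$, because the
matrix has two equal rows or a zero row. Apply $1/(m-1)!=m/m!$ in the expansion
over permutations $\pi$. Since $\sum_i(\lambda_i-i+\pi(i))=N$, we get
$\sum_iD(\lambda-\varepsilon_i)=ND(\lambda)$. Hence $N!\,D(\lambda)$ obeys the
same recursion as $f^\lambda$. Both equal $1$ at $\lambda=0$, and (2.2) follows.

Now take $M>\ell(\lambda)$. The same expansion gives
$\sum_iD(\lambda+\varepsilon_i)=\sum_jD_j$, where $D_j$ is $D(\lambda)$ with $j$
replaced by $j+1$ in the $j$th column. For $j<M$ two columns of $D_j$ agree, so
$D_j=0$. Also $D_M=D(\lambda)$, since both matrices have last row
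$(0,\dots,0,1)$ and they differ only in the last column. Thus
$\sum_iD(\lambda+\varepsilon_i)=D(\lambda)$, which is (2.3).
\end{proof}

\subsection*{2.2. \it Proof of Theorem 1.1}
Identify $v\in\ell^2(\Z)$ with the function $\sum_xv(x)z^x$ in $L^2$ of the unit
circle. For $j\ge1$ let
\[
v_j(x)=\frac{\theta^{x+j}}{(x+j)!},\qquad\text{that is,}\qquad
v_j=z^{-j}e^{\theta z}.
\]
These vectors are linearly independent, and they do not depend on $M$. By (1.3)
and (2.2), if $\ell(\lambda)\le M$ then
\[
\Pa[\{\lambda\}]=e^{-\alpha}\bigl(\det[v_j(\lambda_i-i)]_{i,j=1}^M\bigr)^2.
\]
The determinant $\det[v_j(x_i)]_{i,j=1}^M$ vanishes if two of the $x_i$ coincide
or some $x_i<-M$. Every other point of $\Z^M$ is a reordering of
$(\lambda_i-i)_{i\le M}$ for exactly one $\lambda$ with $\ell(\lambda)\le M$, and
for this $\lambda$ we have $\{\lambda_i-i\,;\,i\le M\}=X(\lambda)\cap[-M,\infty)$.
So Lemma 2.1 applies. Let $e_1,e_2,\dots$ be obtained from $v_1,v_2,\dots$ by the
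Gram--Schmidt process. For distinct $x_1,\dots,x_n\ge-M$,
\[
\Pa\bigl[x_1,\dots,x_n\in X(\lambda)\bigm|\ell(\lambda)\le M\bigr]
=\det\Bigl[\,\sum_{r=1}^Me_r(x_i)e_r(x_j)\Bigr]_{i,j=1}^n. \tag{2.4}
\]
Let $M\to\infty$. The probability of the condition tends to $1$, and the sum
tends to the entry $P(x_i,x_j)$ of the orthogonal projection $P$ onto the closed
span $V$ of all the $v_j$. It remains to show that $P=B^\alpha$.

Let $H$ be the closed span of $z^{-1},z^{-2},\dots$. Multiplication by
$e^{\theta z}$ is bounded and has a bounded inverse, so $V=e^{\theta z}H$. Both
$e^{\theta/z}$ and $e^{-\theta/z}$ are uniformly convergent power series in
$1/z$, so each of them maps $H$ into $H$. Therefore $e^{-\theta/z}H=H$, and
\[
V=e^{\theta z}H=e^{\theta(z-1/z)}H. \tag{2.5}
\]
But $|e^{\theta(z-1/z)}|=1$ on the circle. Hence the functions
$z^{-j}e^{\theta(z-1/z)}$, $j\ge1$, are an orthonormal basis of $V$. As elements
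of $\ell^2(\Z)$ they are $x\mapsto J_{x+j}$, so
$P(x,y)=\sum_{j\ge1}J_{x+j}J_{y+j}=B^\alpha(x,y)$. \qed

\begin{remark}
The formulation in [Jo2, Theorem 1.3] follows at once. If $\phi$ is bounded and
vanishes on $(-\infty,-L)$, $L\ge0$, multiply out
$\prod_i(1+\phi(\lambda_i-i))$ and use (2.1). The expectation is then the
Fredholm series for $\det(I+B^\alpha\phi)$. It converges absolutely by
Hadamard's inequality, since
$\sum_{x\ge-L}B^\alpha(x,x)=\E\,|X(\lambda)\cap[-L,\infty)|\le L+\alpha$.
\end{remark}

\section{Asymptotics of the Bessel and Hermite kernels}

We will show that both kernels, after rescaling, have the following two
properties as the parameter $m$ (which is $\alpha$ or $M$) tends to infinity.

\begin{itemize}
\item[(i)] $K_m(\xi,\eta)\to A(\xi,\eta)$ for all $\xi,\eta\in\R$.
\item[(ii)] For each $T>0$ there is a constant $C_T$ such that, for all large
$m$, $K_m(\xi,\xi)\le C_Te^{-\xi}$ for all $\xi\ge-T$.
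\end{itemize}
In both proofs we use that $1-\cos\varphi\ge\varphi^2/5$ for $|\varphi|\le\pi$.

\subsection*{3.1. \it The Bessel kernel}

\begin{lemma}
Let $\sigma=\alpha^{1/6}$ and $n(\xi)=\lceil2\theta+\sigma\xi\rceil$. The kernels
$K_\alpha(\xi,\eta)=\sigma B^\alpha(n(\xi),n(\eta))$ satisfy \textup{(i)} and
\textup{(ii)}.
\end{lemma}

\begin{proof}
Assume $\sigma\ge1$ and note that $\theta=\sigma^3$. Write an integer $n$ as
$2\theta+\sigma y$. Cauchy's formula on the circle $z=e^{w/\sigma}$,
$|s|\le\pi\sigma$, gives
\[
\sigma J_n=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
\exp\bigl(2\sigma^3\sinh(w/\sigma)-2\sigma^2w-yw\bigr)\,ds.
\]
If $\sigma\to\infty$ and $y\to y_0$, the exponent tends to $w^3/3-y_0w$. Its real
part is
\[
\bigl(2\sigma^3\sinh(1/\sigma)-2\sigma^2\bigr)
-2\sigma^3\sinh(1/\sigma)\bigl(1-\cos(s/\sigma)\bigr)-y\;\le\;1-\tfrac25s^2-y.
\]
Hence $|\sigma J_n|\le Ce^{-y}$ with an absolute constant $C$, and
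$\sigma J_n\to\Ai(y_0)$ by dominated convergence. Now (1.4) can be written
\[
K_\alpha(\xi,\eta)=\int_0^\infty
\sigma J_{n(\xi)+\lceil\sigma u\rceil}\cdot\sigma J_{n(\eta)+\lceil\sigma u\rceil}\,du .
\]
The first index corresponds to a value of $y$ in $[\xi+u,\xi+u+2/\sigma)$, and
similarly for the second. So the integrand is bounded by $C^2e^{-\xi-\eta-2u}$
and tends to $\Ai(\xi+u)\Ai(\eta+u)$. This gives (i) and (ii).
\end{proof}

\subsection*{3.2. \it The Hermite kernel}
The Hermite functions
\[
\varphi_n(x)=\pi^{-1/4}\Bigl(\frac{n!}{2^n}\Bigr)^{1/2}e^{-x^2/2}\,[z^n]\,e^{2xz-z^2},
\tag{3.1}
\]
where $[z^n]$ extracts a coefficient, are orthonormal in $L^2(\R)$. The first
$M$ of them span the same space as $x^je^{-x^2/2}$, $0\le j<M$, and
\[
\varphi_n'=\sqrt{n/2}\,\varphi_{n-1}-\sqrt{(n+1)/2}\,\varphi_{n+1}. \tag{3.2}
\]

\begin{lemma}
Let $\tau=1/(\sqrt2M^{1/6})$ and $x(\xi)=\sqrt{2M}+\tau\xi$. The kernels
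$K_M(\xi,\eta)=\tau\sum_{n<M}\varphi_n(x(\xi))\varphi_n(x(\eta))$ satisfy
\textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
We start from an integral formula of Tracy and Widom [TW2]. By (3.2),
$(\partial_x+\partial_y)\varphi_n(x)\varphi_n(y)=R_n-R_{n+1}$, where $R_0=0$ and
\[
R_n=\sqrt{n/2}\,\bigl(\varphi_n(x)\varphi_{n-1}(y)+\varphi_{n-1}(x)\varphi_n(y)\bigr).
\]
Sum over $n<M$ and integrate from $(x,y)$ to infinity in the direction $(1,1)$.
With $\psi_r(\xi)=2^{-1/4}M^{1/12}\varphi_{M-r}(x(\xi))$, $r=0,1$, the result is
\[
K_M(\xi,\eta)=\frac12\int_0^\infty
\bigl(\psi_0(\xi+u)\psi_1(\eta+u)+\psi_1(\xi+u)\psi_0(\eta+u)\bigr)\,du .
\]
It therefore suffices to show that $\psi_r(\xi)\to\Ai(\xi)$, and that
$|\psi_r(\xi)|\le C_Te^{-\xi/2}$ for $\xi\ge-T$ when $M$ is large.

In this proof put $\sigma=M^{1/3}$. If $x=x(\xi)$ and $z=\sqrt{M/2}\,\zeta$, then
\[
2xz-z^2-x^2/2=M(2\zeta-\zeta^2/2-1)+\sigma\xi(\zeta-1)-\xi^2/(4\sigma).
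\]
So (3.1) and Cauchy's formula on the circle $\zeta=e^{-w/\sigma}$ give
\[
\psi_r(\xi)=\frac{\kappa_Me^{-\xi^2/(4\sigma)}}{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
\zeta^r\exp\bigl(\sigma^3h(w/\sigma)+\sigma\xi(\zeta-1)\bigr)\,ds,
\]
where $\kappa_M^2=M!\,e^M/(M^M\sqrt{2\pi M})\to1$ by Stirling's formula, and
\[
h(v)=2e^{-v}-\tfrac12e^{-2v}-\tfrac32+v=v^3/3+O(v^4),\qquad v\to0.
\]
The integrand tends to $e^{w^3/3-\xi w}$. To dominate it, let
$\rho=|\zeta|=e^{-1/\sigma}$ and $\gamma=1-\cos(s/\sigma)$. Since
$1-\cos(2s/\sigma)\le4\gamma$, the real part of the exponent is at most
\[
\sigma^3h(1/\sigma)-\sigma(1-\rho)\xi
-\rho\bigl(2\sigma(1-\rho)+\xi/\sigma\bigr)\sigma^2\gamma .
\]
As $M\to\infty$ we have $\sigma^3h(1/\sigma)\to1/3$, $\rho\to1$ and
$1\ge\sigma(1-\rho)\to1$. Hence, for $M\ge M_0(T)$ and all $\xi\ge-T$, the real
part is at most $1+T-\xi/2-s^2/5$. Both claims about $\psi_r$ follow.
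\end{proof}

\section{The first $k$ rows and the $k$ largest eigenvalues}

\subsection*{4.1. \it From kernels to distribution functions}
The kernels in Lemmas 3.1 and 3.2 are sums of products $g(\xi)g(\eta)$ with $g$
real. They are therefore symmetric and positive semidefinite.

\begin{proposition}
Let $Y_m\subset\R$ be random sets with at least $k$ points, and with finitely
many points above any level. Suppose that $Y_m$ is determinantal with a real,
symmetric, positive semidefinite kernel $K_m$, and that \textup{(i)} and
\textup{(ii)} hold. Then \textup{(1.5)} converges absolutely, $F$ is a continuous
distribution function, and
\[
\E\,\chi_{t_m}(Y_m)\to F(t)\qquad\text{whenever } t_m\to t\text{ in }\R^k. \tag{4.1}
\]
\end{proposition}

\begin{proof}
Choose $T$ so that all coordinates of $t$ and of the $t_m$ exceed $-T$. Points
below $-T$ do not affect $\chi_{t_m}$. Hence $c_{t_m}(\xi)=0$ if some
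$\xi_i\le-T$, and inclusion--exclusion gives
$\chi_{t_m}(Y)=\sum_Zc_{t_m}(Z)$, summed over the subsets $Z$ of the finite set
$Y\cap(-T,\infty)$. The empty set contributes $1$. Taking expectations and using
(2.1), we get
\[
\E\,\chi_{t_m}(Y_m)=1+\sum_{n=1}^\infty\frac1{n!}\int_{(-T,\infty)^n}c_{t_m}(\xi)
\det[K_m(\xi_i,\xi_j)]_{i,j=1}^n\,d^n\xi. \tag{4.2}
\]
The interchange is justified for large $m$: by $|c_{t_m}|\le2^n$, Hadamard's
inequality and (ii), the integrand is bounded by $\prod_i2C_Te^{-\xi_i}$, and
with this bound the series sums to $\exp(2C_Te^T)$. Unless some $\xi_i$ equals a
coordinate of $t$, we have $c_{t_m}(\xi)=c_t(\xi)$ for large $m$. So (i) and
dominated convergence prove (4.1) and the absolute convergence of (1.5). The
same bound holds with $A$ in place of $K_m$, and the same argument then shows
that $F(t_m)\to F(t)$. Thus $F$ is continuous.

By (4.1), $F$ is the pointwise limit of the joint distribution functions of the
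$k$ largest points of $Y_m$. To see that it is a distribution function, it is
enough to check that these points are tight. For $b\in\R$ let
$N_m=|Y_m\cap(b,\infty)|$. By (i), (ii) and (1.2),
\[
\E N_m\to a(b)=\int_b^\infty A(\xi,\xi)\,d\xi=\int_b^\infty(y-b)\Ai(y)^2\,dy .
\]
Here $a(b)\to0$ as $b\to\infty$, and $a(b)\to\infty$ as $b\to-\infty$ because
$\Ai\not\equiv0$. By (2.1) with $n=2$ and the symmetry of $K_m$, we have
$\E N_m(N_m-1)\le(\E N_m)^2$, that is, $\operatorname{Var}N_m\le\E N_m$. The
inequalities of Markov and Chebyshev now give
\[
\limsup_m\PP[N_m\ge1]\le a(b),\qquad
\limsup_m\PP[N_m<k]\le\frac{a(b)}{(a(b)-k)^2},
\]
the latter when $a(b)>k$. This is the required tightness.
\end{proof}

\begin{remark}
The function $F$ is the one in [Jo2, (3.48)]. Let $t_1\ge\dots\ge t_k$,
$t_0=\infty$, and $\psi_z=\sum_jz_j\mathbf 1_{(t_j,t_{j-1}]}$. Then
$\chi_t(Y)=\mathcal D\prod_{y\in Y}(1+\psi_z(y))$, where $\mathcal D$ is the sum of
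the operators $\prod_j\partial_{z_j}^{n_j}/n_j!$, evaluated at
$z=(-1,\dots,-1)$, over all $n$ with $n_1+\dots+n_r<r$ for $r=1,\dots,k$.
Therefore $c_t(\xi)=\mathcal D\prod_i\psi_z(\xi_i)$, and (1.5) is the Fredholm
series for $\det(I+A\psi_z)$ with $\mathcal D$ applied term by term.
\end{remark}

\subsection*{4.2. \it Proof of Theorem 1.2}
By Vandermonde's formula, (1.1) equals $\det[x_i^{j-1}e^{-x_i^2/2}]^2$. Lemma 2.1
shows that the points $(x_i-\sqrt{2M})/\tau$ form a determinantal set with the
kernel $K_M$ of Lemma 3.2. Proposition 4.1 then gives (1.6) and the assertions
about $F$.

Next let $\lambda$ have the law $\Pa$, let $\sigma=\alpha^{1/6}$, and let
$U_1,U_2,\dots$ be uniform on $[0,1)$, independent of each other and of
$\lambda$. Put
\[
y_j=(\lambda_j-j-U_j-2\theta)/\sigma,\qquad j\ge1.
\]
Then $y_1>y_2>\dots$. Given $\lambda$, the points $y_j$ are independent, and
$y_j$ is uniform on the interval $\{\xi\,;\,n(\xi)=\lambda_j-j\}$ of length
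$1/\sigma$. By Theorem 1.1, the set $\{y_j\}$ is determinantal with the kernel
$K_\alpha$ of Lemma 3.1. (When two arguments lie in the same interval the
determinant vanishes, as it should.) For $j\le k$ we have
$\lambda_j-k-1\le2\theta+\sigma y_j\le\lambda_j$. Since $\sigma\to\infty$, two
applications of (4.1) show that, as $\alpha\to\infty$,
\[
\Pa[\lambda_j\le a_j,\ j\le k]\to F(t)\qquad\text{whenever }\
\frac{a_j-2\sqrt\alpha}{\alpha^{1/6}}\to t_j,\ j\le k. \tag{4.3}
\]

Finally we remove the Poissonization. Let $a_j=2\sqrt N+t_jN^{1/6}$, and let
$p_n$ be the probability of the event $\{\lambda_j\le a_j,\ j\le k\}$ under
$\PP_{\mathrm{Plan},n}$. Give each pair $\lambda\nearrow\Lambda$ with
$|\lambda|=n$ the mass $f^\lambda f^\Lambda/(n+1)!$. By (2.3) and
$f^\Lambda=\sum_{\lambda\nearrow\Lambda}f^\lambda$, the two marginals are
$\PP_{\mathrm{Plan},n}$ and $\PP_{\mathrm{Plan},n+1}$. As $\lambda_j\le\Lambda_j$ for
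all $j$, it follows that $p_{n+1}\le p_n$. Let $\nu_\pm$ be Poisson variables
with means $\alpha_\pm=N\pm N^{3/5}$. Monotonicity gives
\[
\E\,p_{\nu_+}-\PP[\nu_+<N]\;\le\;p_N\;\le\;\E\,p_{\nu_-}+\PP[\nu_->N].
\]
By Chebyshev's inequality the two probabilities are at most $2N^{-1/5}$. Since
$\sqrt{\alpha_\pm}-\sqrt N=O(N^{1/10})=o(N^{1/6})$, we may apply (4.3) with
$\alpha=\alpha_\pm$, and we find that $\E\,p_{\nu_\pm}\to F(t)$. Hence
$p_N\to F(t)$, which is (1.7). \qed

\end{document}
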